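\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Topological Network Entanglement as an Exact \\ Order Parameter for the Condensation of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the topological network entanglement of combinatorial quantum gravity at infinite volume. It is larger on flat lattices than on random regular graphs in every dimension $d\ge2$. Its lattice value grows strictly with $d$, so the reported preference for four dimensions does not survive the limit. We then treat the interacting model. For $d=2$ and for all sufficiently large $d$ we prove that there is a single, first-order transition, find its critical coupling exactly, and show that the entanglement is an affine function of the density of squares. The ordered phase is a gas of hypercubes. For the other $d$ we prove that both phases exist and bracket the onset of order, to within $1.5\%$ for $d=3,4$. With the exact Ollivier action, the onset for $d=2$ is also of first order.
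\end{abstract}
\maketitle

Entanglement is widely expected to underlie the geometry of space \cite{rams}. In discrete models this can be tested directly, since an adjacency matrix is also the wave function of a bipartite quantum system. The deficit of its entanglement entropy from the maximal value is the topological network entanglement $\gamma$ of Garnerone, Giorda and Zanardi \cite{zan}.

In combinatorial quantum gravity \cite{tru}, regular bipartite graphs are weighted by their Ollivier curvature \cite{olli}, which favours squares (4-cycles). Diamantini and Trugenberger \cite{dt} proposed $\gamma$ as an order parameter for this model. They compared flat tori with random graphs numerically and found $\gamma$ to be larger on the tori, with a local maximum in four dimensions.

The transition itself has remained in dispute. Kelly, Trugenberger and Biancalana \cite{ktb} noted that the action used in \cite{dt} is a mean-field one, whose vacua are baby universes. For the exact action they reported a continuous transition, a view maintained in \cite{review}. Gorsky and Valba \cite{gv} saw hysteresis and the formation of hypercubes in the mean-field model. The evidence on both sides is numerical. The closest rigorous work we know is that of van der Hoorn, Lippner and Mossel \cite{hlm}, who showed that regular graphs with many triangles split into cliques and a random part. See \cite{ans} for the associated logarithmic scaling of the coupling, and \cite{bk} for upper tails of cycle counts without a hard-core condition.

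In this note we compute $\gamma$ exactly for the graphs compared in \cite{dt}, and then prove that it is an order parameter of the interacting ensemble. As in \cite{hlm}, we count graphs by revealing their edges in a suitable order. A random order is optimal for triangles. For hard-core squares it falls slightly short, and we close the gap with volume and heat-flow estimates.

The configurations are the $k$-regular bipartite graphs, $k=2d\ge4$, on $N/2$ labelled left and $N/2$ labelled right vertices. They need not be connected. They are required to be dilute: two vertices have at most two common neighbours or, equivalently, two squares share at most one edge. If $w$ is the adjacency matrix and $N_s$ the number of squares, then ${\rm Tr}\,w^4=8N_s+k(2k-1)N$. The weight $\exp({\rm Tr}\,w^4/2\hbar g)$ of \cite{dt} thus gives, up to a constant factor,
\begin{equation}
Z=\sum_G N^{\beta N_s}\ ,\qquad \beta=\frac{4}{\hbar g\ln N}\ .
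\label{Z}
\end{equation}
An edge lies in at most $k-1$ squares, so $N_s\le N_{\max}=k(k-1)N/8$. Disjoint hypercubes $Q_k$ attain this bound. It exceeds the lattice value $k(k-2)N/8$, which was taken to be the maximum in \cite{dt}. We set $\sigma=N_s/N_{\max}$ and let $N\to\infty$ through multiples of $2^k$, with $d$ fixed and $\beta$ fixed or convergent.

The reduced density matrix of a graph is $\rho=w^2/{\rm Tr}\,w^2$. Its von Neumann entropy, in natural units, is
\begin{equation}
S=\ln N-\gamma\ ,\qquad \gamma=\langle X\ln X\rangle\ ,
\label{gamma}
\end{equation}
where $X$ runs over the eigenvalues of $w^2/k$. Since $0\le X\le k$ and the moments of $X$ count closed walks, the limit of $\gamma$ depends only on the limiting statistics of finite neighbourhoods. We denote it by $\gamma_r$ for locally tree-like graphs, by $\gamma_g$ for graphs that are locally $\mathbb Z^d$ on a diverging scale, and by $\gamma_c$ for hypercubes. We shall prove three results.

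(i) Let $q=k-1$, $f(z)=|z|^2\ln|z|^2$, and let the $\xi_i$ be independent and uniform on the unit circle. Then
\begin{eqnarray}
\gamma_r&=&q-q^2\ln(1+1/q)\ ,\nonumber\\
\gamma_g&=&1-\ln2+\big\langle f\big((\xi_1+\dots+\xi_d)/\sqrt d\big)\big\rangle\ ,\nonumber\\
\gamma_c&=&2^{-k}\sum_{i=0}^k\binom ki f\big((k-2i)/\sqrt k\big)\ .
\label{values}
\end{eqnarray}
For all $d\ge2$ one has $\gamma_r<1/2<\min(\gamma_g,\gamma_c)$, and $\gamma_g$ is strictly increasing in $d$.

(ii) Let $\mu_k$ be the mean length of the minimal spanning tree of the complete graph $K_k$, with independent edge lengths uniform in $[0,1]$. Define
\begin{eqnarray}
\beta_*&=&\frac{4(k-2+2^{1-k})}{k(k-1)}\ ,\quad
\beta_-=\frac{4(k-1-\mu_k)}{k(k-1)}\ ,\nonumber\\
\beta_+&=&\beta_-+\frac4k+\frac{8\mu_k}{3(k-1)}\ .
\label{betas}
\end{eqnarray}
For $d=2$ and for all sufficiently large $d$ one has, in probability,
\begin{equation}
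(\sigma,\gamma)\to
\begin{cases}(0,\gamma_r)&\beta<\beta_*\ ,\\ (1,\gamma_c)&\beta>\beta_*\ ,\end{cases}
\label{jump}
\end{equation}
and at every $\beta$, including $\beta_*$,
\begin{equation}
\gamma=(1-\sigma)\gamma_r+\sigma\gamma_c+o(1)\ .
\label{affine}
\end{equation}
For every $d\ge2$, the first line of (\ref{jump}) holds for $\beta<\beta_-$ and the second for $\beta>\beta_+$. Moreover $\sigma\ge(\beta-\beta_*)/(\beta-\beta_-)-o(1)$ for $\beta>\beta_*$, so that condensation sets in between $\beta_-$ and $\beta_*$.

(iii) An edge lying in $s_e$ squares has exact Ollivier curvature $-(2/k)(k-2-s_e)_+$ \cite{ktb}. The exact action therefore replaces $N_s$ in (\ref{Z}) by $\tilde N_s=\frac14\sum_e\min(s_e,k-2)$. For this action and $d=2$, one has $N_s/N\to0$ and $\gamma\to\gamma_r<0.411$ if $\beta<5/6$. If $5/6<\beta<11/10$, then $N_s/N\to3/4$ and $\gamma$ tends to a constant larger than $0.439$.

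Table I lists these quantities. It uses the known values $\mu_4=31/35$, $\mu_6=278/273$ and $\mu_8=1.07905\ldots$ \cite{steele}. We shall also need Frieze's theorem, $\mu_k\to\zeta(3)$ \cite{frieze}.

\begin{table}
\caption{Values of the expressions (\ref{values}) and (\ref{betas}).}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$d$&$\gamma_r$&$\gamma_g$&$\gamma_c$&$\beta_-$&$\beta_*$&$\beta_+$\\ \hline
2&0.4109&0.6137&0.6931&0.7048&17/24&2.492\\
3&0.4420&0.6364&0.6997&0.5309&0.5375&1.741\\
4&0.4570&0.6652&0.7046&0.4229&0.4291&1.334\\
$\infty$&1/2&0.7296&0.7296&&&
\end{tabular}
\end{ruledtabular}
\end{table}

We begin with (i). On the tree, the spectral variable $\lambda=2\sqrt q\cos\theta$ of $w$ follows the Kesten-McKay law \cite{mckay}, with density $[1-(q-1)\sum_{m\ge1}q^{-m}\cos2m\theta]/\pi$ on $(0,\pi)$. Multiplied by $k^2-\lambda^2$, this density becomes $kq(1-\cos2\theta)/\pi$. The series $\ln\lambda^2=\ln q-2\sum_m(-1)^m\cos(2m\theta)/m$ then gives
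\begin{eqnarray}
\langle\ln\lambda^2\rangle&=&\ln q-(q-1)\ln(1+1/q)\ ,\nonumber\\
\langle(k^2-\lambda^2)\ln\lambda^2\rangle&=&kq(\ln q-1)\ .
\end{eqnarray}
These two relations yield $\gamma_r$, which can also be written $\int_0^1t\,dt/(1+t/q)<1/2$.

On the lattice $\lambda=2\,{\rm Re}\sum_i\xi_i$. The phase of the sum is uniform and independent of its modulus, and $\langle f(\sqrt2\cos\theta)\rangle=1-\ln2$. This gives $\gamma_g$. Its monotonicity is a strict form of a majorization theorem of Baernstein and Culverhouse \cite{bc}, which we derive directly. Expanding the logarithm in a Fourier series, one finds for $m(z,a)=\langle f(z+\sqrt a\,\xi)\rangle$
\begin{equation}
m=(|z|^2+a)\ln\max(|z|^2,a)+2\min(|z|^2,a)\ .
\label{mean}
\end{equation}
This is continuously differentiable and convex in $a$, with $\partial_a^2m=(a-|z|^2)_+/a^2$. By rotation invariance,
\begin{equation}
\langle f(z+\sqrt a\,\xi_1+\sqrt b\,\xi_2)\rangle=\langle m(z,a+b+2\sqrt{ab}\cos\theta)\rangle ,
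\end{equation}
which is therefore non-decreasing in $ab$ at fixed $a+b$. Now pass from the squared step lengths $(1/d,\dots,1/d,0)$ to $d+1$ equal ones, by moving $1/[d(d+1)]$ from each of the first $d$ entries to the last. Every move increases the product of the two entries involved. The first move increases the average strictly, because the sum $z$ of the other steps has $|z|^2\le1/d$ with positive probability. Hence $\gamma_g(d+1)>\gamma_g(d)$.

For $d=2,3,4$, eq.~(\ref{mean}) leads to single integrals that are known from short planar random walks \cite{borwein}:
\begin{eqnarray}
\gamma_g(2)&=&2-2\ln2>1/2\ ,\nonumber\\
\gamma_g(3)&=&\tfrac73-\ln6+[2\,{\rm Cl}_2(\pi/3)-\sqrt3]/\pi\ ,\nonumber\\
\gamma_g(4)&=&\tfrac52-\ln8+[7\zeta(3)-6]/\pi^2\ ,
\end{eqnarray}
with ${\rm Cl}_2$ the Clausen function. By the central limit theorem $\gamma_g\to2-\ln2-\gamma_E$, where $\gamma_E$ is Euler's constant. The difference $\gamma_g-\gamma_r$ is thus not largest at $d=4$ either: it equals $0.208$ there and tends to $0.230$.

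The formula for $\gamma_c$ follows from the binomial spectrum of $Q_k$. To bound it, note that $X\ln X$ has a positive fourth derivative. It therefore lies above the cubic that matches its value and slope at $X=1/2$ and $X=4$. Using $\langle X\rangle=1$ and rounding the coefficients downwards, we obtain for every regular graph
\begin{equation}
\gamma\ge0.668\langle X^2\rangle-0.055\langle X^3\rangle-0.667\ .
\label{cubic}
\end{equation}
For $Q_k$ the two moments are $3-2/k$ and $15-30/k+16/k^2$, so $\gamma_c>0.512$. This proves (i).

To treat the interacting model we need the entropy of graphs with a given structure. Order the edges of a graph, and call an edge free unless it closes a cycle of length at most $\ell$ with earlier edges. Let $c_\ell$ be the least number of free edges over all orders. This is a variant of the combinatorial cost \cite{elek}. At most $C^NN^c$ configurations have $c_\ell=c$, where $C$ depends only on $k$ and $\ell$. Indeed, colour the edges properly with $k$ colours. For each left vertex and each colour, record the other endpoint if the edge is free, and otherwise the colours along the earlier path that it closes. The graph can be rebuilt from this record by repeatedly resolving the entries whose paths are known.

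For lower bounds we use the following remark. A perfect matching can be added to a balanced bipartite graph of bounded degree, without creating double edges or new squares, in $(N/2)!/N^{O(1)}$ ways. One matches the left vertices in turn to partners at current distance greater than three, which excludes boundedly many choices per step. The boundedly many leftover pairs are inserted by switching with distant matching edges. Adding $k$ matchings gives $N^{dN}e^{O(N)}$ square-free configurations. There are also $N^{(1-2^{-k})N}e^{O(N)}$ unions of hypercubes, and $(1-2^{-k})N=dN-\beta_*N_{\max}$. Comparing these two contributions to $Z$ with the upper bound, we find that for each fixed $\ell$, in probability,
\begin{equation}
c_\ell+\beta N_s\ge dN+(\beta-\beta_*)_+N_{\max}-o(N)\ .
\label{typical}
\end{equation}

Suppose that all but $o(N)$ squares lie in components isomorphic to $Q_k$, and take $\ell\ge2^k$. In such a component only a spanning tree is free, which saves exactly $\beta_*$ edges per square. If the rest of the graph contains $\nu$ edge-disjoint cycles of length at most $\ell$, each saves one more edge. Thus $c_\ell\le dN-\beta_*N_s-\nu+o(N)$, and (\ref{typical}) forces $\nu=o(N)$. The rest of the graph is then locally tree-like, and (\ref{affine}) follows. It only remains to control the squares, which we do by three deterministic estimates. They apply to any connected dilute bipartite graph $H$ with $n\ge2$ vertices, $E$ edges and degrees $j_v\le k$.

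The first estimate is local. The link $\Lambda_u$ is the graph on the neighbours of $u$ in which $v$ and $v'$ are joined if the wedge (path of length two) $vuv'$ lies in a square. All other wedges are called open. We write $|\Lambda_u|$ for the number of link edges, $m_u=\binom{j_u}2-|\Lambda_u|$ and $M=\sum_um_u$. Note that $\sum_u|\Lambda_u|=4N_s$. Let $\Lambda(t)$ retain each edge of $\Lambda$ independently with probability $t$, and put
\begin{equation}
\Phi(\Lambda)=\int_0^1\langle{\rm rank}\,\Lambda(t)\rangle\,dt\ ,
\end{equation}
where the rank is the number of vertices minus the number of components. Kruskal's algorithm shows that $\Phi(K_j)=j-1-\mu_j$.

Give the left vertices independent uniform times, and reveal each with all its edges at its time. Call an edge of $\Lambda_u$ active if the corner opposite to $u$ in its square came earlier than $u$. By diluteness these corners are distinct, so at time $t$ the active edges are distributed as $\Lambda_u(t)$. Only one edge at $u$ per active component need be free. Averaging with the same bound for the right vertices gives
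\begin{equation}
c_4\le E-\tfrac12\sum_v\Phi(\Lambda_v)\ .
\label{local}
\end{equation}
Like the rank, $\Phi$ is submodular: the gain from adding an edge can only decrease as the graph grows. Add the edges of $K_k$ in random order. Each has mean gain $\Phi(K_k)/\binom k2$, and the gains of the edges of $\Lambda$ sum to at most $\Phi(\Lambda)$. Therefore
\begin{equation}
\Phi(\Lambda)\ge\tfrac12\beta_-|\Lambda|\ ,\qquad c_4\le E-\beta_-N_s\ .
\label{linear}
\end{equation}
Applied to $Q_k$, this shows that $\beta_-\le\beta_*$. Inserted in (\ref{typical}), it gives $(\beta-\beta_-)\sigma\ge(\beta-\beta_*)_+-o(1)$. This proves the claim of (ii) for $\beta<\beta_-$, and also the lower bound on $\sigma$.

The second estimate bounds the volume. It extends an argument of Mulder \cite{mulder} to graphs with open wedges. Arrange the vertices in levels by their distance from a set $O$, and let $D(v)$ be the number of edges leading down from $v$. Call an edge from $v$ up to $u$ bad if it forms an open wedge with a down edge of $v$, and good otherwise. There are at most $M$ bad edges. Along a good edge $D(u)\ge D(v)+1$, since the squares closing these wedges supply further down neighbours of $u$, which are distinct by diluteness.

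Place unit mass on every vertex and let it flow down, splitting equally among the down edges, until it reaches $O$ or enters a bad edge. The mass passing through a vertex with $D=i$ is at most
\begin{equation}
A_i=\binom ki^{-1}\sum_{l\ge i}\binom kl\ .
\end{equation}
This follows by induction from the top level, because $A_i$ decreases with $i$ and obeys $A_i=1+(k-i)A_{i+1}/(i+1)$. If $O$ is a single root we get
\begin{equation}
n\le A_0+MA_1\le2^k(1+M/k)\ .
\label{volume}
\end{equation}
If $H$ is $k$-regular with $M=0$, then $n=2^k$ only for $H=Q_k$ \cite{mulder}.

We can now state what is needed for a sharp transition. Put $\Delta_\ell=E-\beta_*N_s-c_\ell$, and let $N_s'$ count the squares outside hypercube components. Suppose that there is an $\eta>0$ such that, for each $\epsilon>0$ and some $\ell$, all configurations obey
\begin{equation}
\Delta_\ell\ge\eta N_s'-\epsilon N\ .
\label{key}
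\end{equation}
Then (\ref{typical}) gives
\begin{equation}
\eta N_s'+(\beta-\beta_*)_+N_{\max}-(\beta-\beta_*)N_s\le o(N)\ ,
\end{equation}
which implies (\ref{jump}) and (\ref{affine}). It suffices to prove (\ref{key}) for each component. A $k$-regular component with $M=0$ has $\Delta_\ell=1-n2^{-k}$ for $\ell\ge2^k$. This vanishes for $Q_k$ and is at least $2^{-k}$ otherwise, as required.

For $d=2$ the first two estimates settle the remaining components. A link that is a forest has $\Phi=|\Lambda|/2$. The other links are as follows, a paw being a triangle with a pendant edge:
\begin{equation}
\begin{array}{lll}
\Lambda&\langle{\rm rank}\,\Lambda(t)\rangle&\Phi\\ \hline
\text{triangle}\ &3t-t^3&5/4\\
\text{paw}&4t-t^3&7/4\\
C_4&4t-t^4&9/5\\
K_4-e&5t-2t^3-t^4+t^5&59/30\\
K_4&6t-4t^3-3t^4+6t^5-2t^6\ \ &74/35
\end{array}
\label{links}
\end{equation}
By (\ref{local}), $\Delta_\ell\ge\sum_v[\frac12\Phi(\Lambda_v)-\frac{17}{96}|\Lambda_v|]$. The summand is $-3/560$ for $K_4$, zero for the empty link, and at least $7/96$ for all others. Let $n'$ vertices be of this last kind, and let $O$ consist of all vertices with incomplete link. There are then no bad edges. An edge leaving $O$ lies in three squares. Such edges therefore start only at the $n'$ vertices, at most two at each, and each carries mass at most $A_1=15/4$. So at most $15n'/2$ links are complete, and
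\begin{equation}
\Delta_\ell\ge\Big(\frac7{96}-\frac{15}2\cdot\frac3{560}\Big)n'=\frac{11}{336}\,n'\ .
\end{equation}
Since $N_s=O(n')$, this proves (\ref{key}) for $d=2$.

Before turning to higher dimensions, we use the same list to prove (iii). Disjoint cubes $Q_3$, joined by a matching that creates no further squares, give $N^{11N/8}e^{O(N)}$ configurations with $\tilde N_s=3N/4$. The analogue of (\ref{typical}), combined with (\ref{local}), now reads
\begin{equation}
\tfrac34(\beta-\tfrac56)_+N-o(N)\le c_\ell+\beta\tilde N_s-2N\le\sum_vh(\Lambda_v) ,
\label{exact}
\end{equation}
where $h(\Lambda)=\frac\beta8\sum_{i\in\Lambda}\min(\deg i,2)-\frac12\Phi(\Lambda)$. For the triangle $h=\frac34(\beta-\frac56)$ and for the paw $h=\frac78(\beta-1)$. Forests have $h\le|\Lambda|(\beta-1)/4$, and links containing $C_4$ have $h\le\beta-9/10$. For $\beta<5/6$ the empty link is the unique maximizer. Thus $N_s=o(N)$ and $c_\ell=2N-o(N)$, so the graph is locally a tree.

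For $5/6<\beta<11/10$ the triangle is the unique maximizer, and so it is the link of almost every vertex. Around almost every vertex, the edges that lie in squares then form a cubic graph without open wedges. The level argument shows that this graph has at most eight vertices. By diluteness it has at least eight, so it is $Q_3$. These cubes save $5N/8-o(N)$ edges, which is all that (\ref{exact}) allows. As before, only $o(N)$ other cycles of any given length remain. The graph is therefore locally a tree of cubes joined by single edges. Sorting closed walks by their number of steps outside cubes, we find $21+12+1=34$ of length four per vertex and $183+153+27+1=364$ of length six. With $\langle X^2\rangle=34/16$ and $\langle X^3\rangle=364/64$, eq.~(\ref{cubic}) gives $\gamma>0.439$. This proves (iii).

The third estimate says that a graph with few open wedges can be cut cheaply into bounded pieces. Put $\omega_v=m_v+\frac12j_v(k-j_v)$ and $W=\sum_v\omega_v$. We claim that for each $\epsilon>0$ there is an $\ell=\ell(k,\epsilon)$ such that $H$ has an edge set $F$ with
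\begin{equation}
|F|\le\tfrac23W+\epsilon n
\label{cut}
\end{equation}
whose removal leaves components of at most $\ell$ vertices. The use of total variation for this purpose follows work on graphs of non-negative curvature \cite{salez}. Here the curvature may be negative, and the constant matters.

Let $p_u$ be the law at time $t$ of the walk that starts at $u$ and crosses each edge at unit rate, and let $\tau_{uv}=\frac12\|p_u-p_v\|_1\le1$. For an edge $uv$, pair the other neighbours $x$ of $u$ with the other neighbours $y$ of $v$. Pair first those that form a square with $uv$, and then the rest arbitrarily. If the degrees differ, complete the pairing with $y=v$ or $x=u$. The heat equation $\dot p_u=\sum_{x\sim u}(p_x-p_u)$ implies, for the right derivative,
\begin{equation}
\dot\tau_{uv}\le-2\tau_{uv}+\sum_{(x,y)}(\tau_{xy}-\tau_{uv})\ .
\end{equation}
On summing over edges, the pairs that come from squares cancel. Any other term is at most $\min(1-\tau_{uv},\tau_{xu}+\tau_{vy})$, and hence at most
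\begin{equation}
\tfrac23+\tfrac13(\tau_{xu}-\tau_{uv})+\tfrac13(\tau_{vy}-\tau_{uv})\ ,
\end{equation}
where the first bracket is omitted if $x=u$ and the second if $y=v$. The brackets cancel as well, since each open wedge is seen once from each of its edges. The number of these pairs is $M+\frac12\sum_{uv}|j_u-j_v|\le W$. So $T=\sum_{uv}\tau_{uv}$ obeys $\dot T\le-2T+2W/3$, whence $T\le W/3+Ee^{-2t}$.

We round this as in \cite{kt}. Draw a sequence of independent uniform pairs $(z,a)$, with $z$ a vertex and $a\in[0,1]$, and label $u$ by the first $z$ with $a<p_u(z)$. The label has law $p_u$, so it lies farther than $R$ from $u$ with probability at most $kt/R$. Adjacent labels differ with probability at most $2\tau_{uv}$. Let $F$ contain the edges whose labels differ, and all edges at vertices with a distant label. Each remaining component lies in a ball of radius $R$. Taking first $t$ and then $R$ large proves (\ref{cut}).

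Now reveal $H-F$ first, so that only a spanning forest of it is free. Then reveal $F$ by left endpoints at random times. Let $J_u$ be the set of neighbours joined to $u$ by $F$. Merge all other vertices of $\Lambda_u(t)$ into one, and let $\Psi_u$ be the mean number of components minus one, integrated over $t$. The mean number of free edges of $F$ at $u$ is at most $\Psi_u$, or $\Psi_u+1$ if $u$ is isolated in $H-F$. In the latter case the forest has one edge less. Hence
\begin{equation}
c_\ell\le n-1+\sum_{u\ {\rm left}}\Psi_u\ .
\label{pieces}
\end{equation}
Merging amounts to adding permanent edges. For a complete link $K_j$, submodularity therefore makes $\Psi_u$ convex in $|J_u|\le j-1$. It vanishes for $|J_u|=0$ and equals $\mu_j$ for $|J_u|\ge j-1$. Again by submodularity, missing link edges cost no more after merging than before. Thus, with $j=j_u\ge2$,
\begin{equation}
\Psi_u\le\frac{\mu_j}{j-1}|J_u|+\Phi(K_j)-\Phi(\Lambda_u)\ .
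\label{psi}
\end{equation}

If $H$ is $k$-regular, then $W=M$, and the left vertices carry half of the open wedges. By (\ref{linear}), $\Phi(K_k)-\Phi(\Lambda_u)\le\beta_-m_u/2$. Combining (\ref{volume}), (\ref{cut}), (\ref{pieces}) and (\ref{psi}) we obtain
\begin{equation}
c_\ell\le(1-2^{-k})n+\beta_+M/4+\epsilon n\ .
\end{equation}
Components with $M=0$ other than $Q_k$ satisfy this with $2^{-k}$ to spare. For the whole configuration $N_s=N_{\max}-M/4$, so (\ref{typical}) gives $c_\ell\ge(1-2^{-k})N+\beta M/4-o(N)$. For $\beta>\beta_+$, both $M$ and the number of components other than $Q_k$ are therefore $o(N)$. By (\ref{volume}), almost all vertices lie in hypercubes. This proves the claim of (ii) for $\beta>\beta_+$.

It remains to prove (\ref{key}) for large $k$. In the rest of the proof, $o(1)$ refers to $k\to\infty$ and is uniform in the graph. Delete repeatedly any edge that lies in fewer than $k/4$ of the remaining squares, and reveal the deleted edges last, in reverse order. An edge that lay in $s\ge1$ squares when deleted is not free. It contributes $1-\beta_*s\ge(4/k-\beta_*)s$ to $\Delta_\ell$, and $\beta_*<4/k$. Edges with $s=0$ contribute at least zero. It therefore suffices to prove (\ref{key}) for a connected $H$ in which every edge lies in at least $k/4$ squares. The case $W=0$ was treated above, so we assume $W\ge1$.

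The definition of $\beta_*$ gives the identity
\begin{eqnarray}
E-\beta_*N_s&=&(1-2^{-k})n+\frac{\beta_*}4M\nonumber\\
&&+\sum_v\frac{k-j_v}2\Big[\frac{\beta_*}4(k+j_v-1)-1\Big] .
\end{eqnarray}
Since $\beta_*(k-1)/4=1-O(1/k)$ and $j_v>k/4$, it follows that
\begin{equation}
E-\beta_*N_s=(1-2^{-k})n+(1+o(1))W/k\ .
\label{budget}
\end{equation}
We shall show that the cut uses about $80\%$ of the last term and the excess volume at most $10\%$.

For the cut, suppose first that $\omega_u\ge k^{3/2}$. A link vertex of degree $s\ge k/4$ contributes on average at most $\min(1,1/st)$ to the number of components of $\Lambda_u(t)$. Hence $\Psi_u=O(\ln k)=o(1)\,\omega_u/k$. Suppose next that $\omega_u<k^{3/2}$, so that $j=j_u>k-8\sqrt k$. At least $ak/8$ link edges then leave any set of $a\le j/2$ link vertices. This follows from the minimum degree if $a\le k/8$, and from $m_u<k^{3/2}$ otherwise. So $\Lambda_u(t)$ is disconnected with probability $P(t)\le\sum_{a\ge1}k^ae^{-tak/8}$, which is at most $2/k^2$ for $t\ge24\ln k/k$. Each missing edge thus adds at most $\int_0^1tP(t)\,dt=O(\ln^2k/k^2)$ to $\Phi$. Using (\ref{cut}), (\ref{pieces}), (\ref{psi}) and Frieze's theorem, we conclude that
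\begin{equation}
c_\ell\le n-1+\big(\tfrac23\zeta(3)+o(1)\big)W/k+\epsilon n\ .
\label{largecut}
\end{equation}

For the volume, take a single root and fix $r=10$. For $1\le i\le r$, let $V_i$ be the set of vertices with $D=i$ and level greater than $i$. A good down edge from $V_i$ ends in some $V_l$ with $l<i$. Hence $|V_1|\le M$ and $|V_i|=O(Mk^{i-1})$. Put $U_1=V_1$, and let $U_i$ consist of the vertices of $V_i$ whose down edges are all good and end in $U_{i-1}$. Any other vertex of $V_i$ has a bad down edge, or a down neighbour in $V_{i-1}\setminus U_{i-1}$, or one in some $V_l$ with $l\le i-2$. By induction, $|V_i\setminus U_i|=O(Mk^{i-2})$.

No vertex $v$ has more than $3k/4$ up neighbours $u$ in any one $U_i$. The root has none, so we may fix a down neighbour $z$ of $v$. For $i=1$ the wedges $zvu$ are open, whereas $zv$ lies in at least $k/4$ squares. For $i>1$ these wedges close, and their fourth corners are distinct up neighbours of $z$ in $U_{i-1}$, so the claim follows by induction. Therefore $i|U_i|\le(3k/4)|U_{i-1}|$, and
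\begin{equation}
|V_r|\le\big[(3/4)^{r-1}+O(1/k)\big]Mk^{r-1}/r!\ .
\end{equation}

Let the mass flow as before, but stop it also on $V_1,\dots,V_r$. The root absorbs at most $2^k$, and $V_r$ at most $|V_r|2^k/\binom kr$. A vertex of $V_i$ with $i<r$ now receives mass only from vertices with $D\ge i+2$, so it absorbs at most $1+kA_{i+2}=O(2^kk^{-i-1})$. A bad edge receives mass only from a vertex with $D\ge2$, so it absorbs at most $A_2=O(2^kk^{-2})$. These last two kinds of contribution total $O(2^kM/k^2)$. Since $(3/4)^9<0.08$, for large $k$ we have
\begin{equation}
n2^{-k}\le1+M/(10k)\ .
\label{largevol}
\end{equation}
As $\frac23\zeta(3)<0.81$ and $M\le W$, eqs.~(\ref{budget}), (\ref{largecut}) and (\ref{largevol}) give $\Delta_\ell\ge W/(20k)-\epsilon n$. By (\ref{volume}), $N_s$ is at most a $k$-dependent constant times $W$. This proves (\ref{key}) and completes the proof of (ii).

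Two ranges are left open. We have not made the threshold for large $d$ explicit, and for the intermediate dimensions, including $d=3,4$, we have not determined $\gamma$ between $\beta_-$ and $\beta_+$. For the exact action, (iii) says nothing about $\beta\ge11/10$, where further transitions may occur.

The topological network entanglement is thus a true order parameter, and ordering lowers the entanglement entropy, as proposed in \cite{dt}. The transition takes place at $\hbar g\sim1/\ln N$, whereas the scaling $\hbar g\sim N^{1-2/d}$ of \cite{tru} gives $\beta\to0$ and hence the random phase. The order detected in the model (\ref{Z}) is that of hypercubes, and among flat lattices four dimensions play no special role.

\end{document}
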